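\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The exact range of the product formula for toric codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the minimum distance of toric codes defined by lattice polytopes in
$\R^{n_1}\times\dots\times\R^{n_s}$. Soprunov and Soprunova computed it for
products and for dilated pyramids. We prove a product formula that covers both
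cases and holds under a counting condition on lattice points. The condition is
also necessary if the formula is to hold on all grids, or for all restrictions
to product sets. For an arbitrary polytope the formula lies between the minimum
distance and a specified generalized Hamming weight. We apply it to semidirect
products, dilated joins, direct sums and Gelfand--Tsetlin polytopes. For a class
containing all order and Gelfand--Tsetlin polytopes we determine the whole
weight hierarchy.
\end{abstract}

\maketitle

\section*{Introduction}

A space of functions on an algebraic variety over $\F_q$ gives a linear code when
the functions are evaluated at rational points \cite{TV}. Hansen \cite{Ha}
applied this construction to toric varieties. Here the functions are Laurent
polynomials with exponents in a lattice polytope $P\subset\R^n$, the points are
those of the torus $(\F_q^*)^n$, and the result is the {\it toric code} $\cC_P$.
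If $P$ fits in $[0,q-2]^n$, the dimension of $\cC_P$ is found by counting lattice
points. The minimum distance $d(\cC_P)$ is much harder to read off from $P$.

Soprunov and Soprunova \cite{SS} found two operations under which it can be
computed. For polytopes that fit in such a cube they proved
\begin{equation}\label{e:SS}
d(\cC_{P\times Q})=d(\cC_P)\,d(\cC_Q),\qquad
d(\cC_{k\cP(Q)})=(q-1)\,d(\cC_{kQ}),
\end{equation}
where $\cP(Q)$ is the unit pyramid over $Q$ and $\dim Q\geq1$. Iterating the two
operations, they extended the formulas of Little and Schwarz \cite{LS} for boxes
and simplices. Later Dolorfino, Horch, Jabbusch and Martinez \cite{DHJM} treated
the undilated join and certain direct sums. Exact values are also known for
polytopes of degree one \cite{GV}, for hypersimplices \cite{JVV}, and for order
polytopes of some tree and bipartite posets \cite{CH}. Two general results of
coding theory give further cases: the formula for monomial sets closed under
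division \cite{CLMS}, and the formula for matrix-product codes with nested
constituents \cite{HLR}.

Our aim is to find exactly how far the product formula extends. Split the
coordinates into $s$ blocks, and let $A=P\cap\Z^n$. Every product set
$F_1\times\dots\times F_s\subseteq A$ bounds the minimum distance from above, and
we ask when
\begin{equation}\label{e:formula}
d(\cC_P)=\min_{F_1\times\dots\times F_s\subseteq A}\ \prod_{i=1}^s d(\cC_{F_i}).
\end{equation}
Let $\Sigma(A)$ be the set of size vectors $(|F_1|,\dots,|F_s|)$ of these product
sets, and put $\eps=|A|-|\Sigma(A)|$. We show that for every $P$ and every $q$
the right side of \eqref{e:formula} lies between $d(\cC_P)$ and the $(\eps+1)$-st
generalized Hamming weight of $\cC_P$ (Theorem~\ref{T:main}). In particular,
\eqref{e:formula} holds if $\eps=0$. Conversely, $\eps=0$ is necessary for the
formula to hold on all product sets of evaluation points. It is also necessary
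for the formula to hold on the torus for all intersections of $A$ with product
sets (Theorem~\ref{T:converse}).

The condition $\eps=0$ covers monomial sets closed under division and, for $s=2$,
sets with nested slices, but it requires no nesting (Example~\ref{ex:arr}). From
it we derive one formula for semidirect products of polytopes, of which both
identities in \eqref{e:SS} are special cases (Theorem~\ref{T:semi}). We also
extend the explicit formula of \cite[Theorem 3.1]{SS} to all polytopes whose
inequalities have a triangular sign pattern (Theorem~\ref{T:boxes}).

The proofs are elementary. We slice the torus as in \cite{SS}, and filter the
code as one does for generalized concatenated codes \cite{Je}. The counting
condition comes from extremal set theory. For $A\subseteq\{0,1\}^n$ with blocks
of size one, $\eps\geq0$ is the reverse Sauer inequality, and the sets with
$\eps=0$ are the lopsided, or ample, sets \cite{La,BR,BCDK}. Chepoi and Maat
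\cite{CM} have extended the theory of ample sets to Cartesian products.
Propositions~\ref{P:slices} and~\ref{P:asym} belong to this circle of ideas; we
prove them in the form we need and claim no novelty for them.
Section~\ref{S:higher} treats higher weights, and Section~\ref{S:ex} gives
examples that mark the limits of the theorems.

\section{Toric codes}\label{S:toric}

For a nonempty finite set $A\subset\Z^n$, let $\cL(A)$ be the $\F_q$-span of the
monomials $x^u$, $u\in A$. Evaluating $\cL(A)$ on a nonempty set
$S\subseteq(\F_q^*)^n$ gives a code $\cC_A(S)$. We omit $S$ when it is the whole
torus. A polytope written in place of $A$ stands for its set of lattice points.

We use two standard facts. Evaluation on the torus is injective if
$A\subseteq K_q^n=[0,q-2]^n$. An affine unimodular transformation of $A$ does not
change the weights of $\cC_A$ (see \cite{LS}).

The {\it support} of a subcode is the set of points where some word of it is
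nonzero. The {\it generalized Hamming weight} $d_r(\cC)$ is the least size of the
support of an $r$-dimensional subcode \cite{Wei}. Thus $d_1=d$. We put
$d_r(\cC)=\infty$ for $r>\dim\cC$.

Fix a splitting $\Z^n=\Z^{n_1}\times\dots\times\Z^{n_s}$ into {\it blocks}.
A {\it brick} is a product $F=F_1\times\dots\times F_s$ of nonempty finite sets
$F_i\subset\Z^{n_i}$, and its {\it shape} is $(|F_1|,\dots,|F_s|)$. Let
$\Sigma(A)$ be the set of shapes of the bricks contained in $A$. The {\it defect}
of $A$ is
$$\eps(A)=|A|-|\Sigma(A)|,$$
and $A$ is {\it tight} if $\eps(A)=0$. For example, every brick is tight, and so
is the empty set.

A {\it grid} is a product $S=S_1\times\dots\times S_s$ of nonempty sets
$S_i\subseteq(\F_q^*)^{n_i}$. Given a grid, we put
$$\delta(F)=\prod_{i=1}^s d\big(\cC_{F_i}(S_i)\big),\qquad
\beta(A,S)=\min\{\delta(F)\mid F\subseteq A\text{ is a brick}\}.$$
For the whole torus we write $\beta(A)$. This is the right side of
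\eqref{e:formula}.

\section{Main Theorems}

\subsection{The product formula}

The first theorem makes no assumption on the set or on the field.

\begin{Th}\label{T:main}
Let $A\subset\Z^n$ be a nonempty finite set with defect $\eps$, and let $S$ be a
grid. Then $\eps\geq0$ and
$$d\big(\cC_A(S)\big)\leq\beta(A,S)\leq d_{\eps+1}\big(\cC_A(S)\big).$$
In particular, if $A$ is tight then $d(\cC_A(S))=\beta(A,S)$.
\end{Th}

Given a small set $E\subseteq S$, we will construct a subcode of codimension at
most $\eps$ with no nonzero word supported in $E$. For a family $\cB$ of bricks,
let $\Sigma(\cB)$ be the set of their shapes.

\begin{Prop}\label{P:basis}
Let $\cB$ be a finite family of bricks, and let $E\subseteq S$ satisfy
$|E|<\delta(F)$ for all $F\in\cB$. Then there is a linearly independent set
$H\subseteq\bigcup_{F\in\cB}\cL(F)$ such that
\begin{enumerate}
\item $|H|\geq|\Sigma(\cB)|$;
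\item the members of $H$ that do not vanish identically on $S$ are linearly
independent as functions on $S\setminus E$.
\end{enumerate}
\end{Prop}

\begin{proof}
If $\cB$ is empty, take $H=\varnothing$. Otherwise we use induction on $s$. For
$s=0$ the grid and the only brick are single points and $\delta=1$. Hence
$E=\varnothing$, and $H=\{1\}$ works.

Let $s\geq1$ and write $S=S_1\times S'$. Number the points $\xi_1,\dots,\xi_m$ of
$S_1$ so that the sets $E_j=\{\eta\in S'\mid(\xi_j,\eta)\in E\}$ satisfy
$$|E_1|\leq\dots\leq|E_m|.$$
Let $X$ be the union of the first factors of the bricks in $\cB$. We list linear
functionals $\phi_1,\phi_2,\dots$ on $\cL(X)$: first the evaluations at
$\xi_1,\dots,\xi_m$, then the coefficients of all the monomials. Put
$E_j=\varnothing$ for $j>m$. The {\it index} of a nonzero $g\in\cL(X)$ is the
least $j$ with $\phi_j(g)\neq0$. By Gaussian elimination, exactly $|F_1|$ indices
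occur in $\cL(F_1)$ for each $F_1\subseteq X$.

Let $\cB_j$ consist of the bricks $G$ in the last $s-1$ blocks such that
$F_1\times G\in\cB$ for some $F_1$ for which $\cL(F_1)$ has an element of index
$j$. We claim that $|E_j|<\delta(G)$ for every such $G$. This is clear if $j>m$.
If $j\leq m$, the element of index $j$ is nonzero at $e=d(\cC_{F_1}(S_1))$ or
more points $\xi_l$, all with $l\geq j$. Therefore
$$e\,|E_j|\leq|E|<\delta(F_1\times G)=e\,\delta(G),$$
which proves the claim.

Induction now gives a set $H_j$ for $\cB_j$ and $E_j$. For each $h\in H_j$ choose
a brick $F_1\times G\in\cB$ with $h\in\cL(G)$, together with an element
$g_{j,h}\in\cL(F_1)$ of index $j$. Let $H$ consist of all the products
$g_{j,h}\,h$.

Consider a nontrivial combination $f=\sum c_{j,h}\,g_{j,h}\,h$, and let $j$ be
the least index that has a nonzero coefficient. Applying $\phi_j$ in the first
block of variables turns $f$ into
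\begin{equation}\label{e:lead}
\sum_{h\in H_j}c_{j,h}\,\phi_j(g_{j,h})\,h,
\end{equation}
which is a nontrivial combination of $H_j$. Hence $f\neq0$, and the products are
linearly independent. Now suppose that no product occurring in $f$ vanishes
identically on $S$. Then $j\leq m$, and no $h$ occurring in \eqref{e:lead}
vanishes identically on $S'$. So \eqref{e:lead}, which equals
$f(\xi_j,\cdot)$, is nonzero at some point of $S'\setminus E_j$. This proves (2).

For a shape $\sigma$ in the last $s-1$ blocks, let $b(\sigma)$ be the largest $t$
with $(t,\sigma)\in\Sigma(\cB)$, or $0$ if there is none. Then
$\sigma\in\Sigma(\cB_j)$ for at least $b(\sigma)$ values of $j$. Thus
$$|H|\geq\sum_j|\Sigma(\cB_j)|\geq\sum_\sigma b(\sigma)\geq|\Sigma(\cB)|,$$
which proves (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $F\subseteq A$ be a brick. A product of minimum weight polynomials of its
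factors lies in $\cL(A)$ and has weight $\delta(F)$. This gives the first
inequality.

Let $D\subseteq\cC_A(S)$ be a subcode, possibly zero, whose support $E$ has fewer
than $\beta(A,S)$ points. Apply Proposition~\ref{P:basis} to $E$ and the family
of all bricks in $A$. By (1), the span of $H$ has codimension at most $\eps$ in
$\cL(A)$. Hence $\eps\geq0$, and the image $V$ of this span has codimension at
most $\eps$ in $\cC_A(S)$. By (2), $V\cap D=0$. Therefore $\dim D\leq\eps$, which
is the second inequality.
\end{proof}

\subsection{The converse}

We now show that tightness is necessary in two senses. In the first we keep $A$
and vary the grid. In the second we keep the field and the torus and pass to
subsets of $A$.

\begin{Th}\label{T:converse}
For a nonempty finite set $A\subset\Z^n$ the following are equivalent:
\begin{enumerate}
\item $A$ is tight;
\item $d(\cC_A(S))=\beta(A,S)$ for every grid $S$ over every finite field.
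\end{enumerate}
For any fixed $q$ with $A\subseteq K_q^n$, they are also equivalent to
\begin{enumerate}
\item[(3)] $d(\cC_{A\cap Y})=\beta(A\cap Y)$ for every brick $Y$ that meets $A$.
\end{enumerate}
\end{Th}

We need two combinatorial facts. The {\it slices} of $A$ are the sets
$A_u=\{v\mid(u,v)\in A\}$ for $u\in\Z^{n_1}$. They lie in the last $s-1$ blocks.

\begin{Prop}\label{P:slices}
A finite set $A$ is tight if and only if all its slices are tight and, for each
shape $\sigma$, the slices that contain a brick of shape $\sigma$ contain a
common one. If $A$ is tight, so is $A\cap Y$ for every brick $Y$.
\end{Prop}

\begin{proof}
Let $a(\sigma)$ be the number of slices that contain a brick of shape $\sigma$.
Let $b(\sigma)$ be the largest number of slices that contain one and the same
brick of shape $\sigma$. Then
$$|\Sigma(A)|=\sum_\sigma b(\sigma)\leq\sum_\sigma a(\sigma)
=\sum_u|\Sigma(A_u)|\leq\sum_u|A_u|=|A|.$$
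The two stated conditions say that both inequalities are equalities. They are
preserved when slices are deleted. Since any block can serve as the first, the
last assertion follows.
\end{proof}

The next definitions make sense in any product of sets. A {\it cell} is a brick
whose factors have at most two elements. Its {\it reflection} exchanges the two
elements in every two-element factor. Call $A$ {\it asymmetric} if for each cell
$Y$ the set $A\cap Y$ is empty, equal to $Y$, or not invariant under the
reflection of $Y$.

An {\it $I$-face} of $\{0,1\}^m$ is obtained by fixing the coordinates outside
$I$. A set $L\subseteq\{0,1\}^m$ {\it shatters} $I$ if it projects onto
$\{0,1\}^I$. We use the following theorem of Lawrence \cite{La} (see also
\cite{BCDK}):
\begin{quote}\it
A subset of $\{0,1\}^m$ is asymmetric if and only if it contains an $I$-face for
every $I$ that it shatters.
\end{quote}
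It follows that coordinate projections of an asymmetric subset of $\{0,1\}^m$ are
asymmetric.

\begin{Prop}\label{P:asym}
Every finite asymmetric set $A\subset\Z^n$ is tight.
\end{Prop}

\begin{proof}
We use induction on $s$. For $s=1$ every finite set is tight. For $s>1$ let $X'$
be the product of the last $s-1$ blocks. Call $L,L'\subseteq X'$ {\it compatible}
if
$$[L,L']=(\{0\}\times L)\cup(\{1\}\times L')$$
is asymmetric in $\{0,1\}\times X'$. Compatible sets are asymmetric, and an
asymmetric set is compatible with itself. The slices of $A$ are pairwise
compatible. We establish two properties of any pairwise compatible family.

\smallskip
(a) {\it A brick covered by members of the family lies in one member.}

Suppose first that $G\subseteq L\cup L'$, and that there are points
$v\in G\setminus L$ and $v'\in G\setminus L'$. Let $Y\subseteq G$ be the smallest
cell containing both. The set $[L\cap Y,L'\cap Y]$ shatters the coordinates of
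$Y$. By Lawrence's theorem, $Y\subseteq L$ or $Y\subseteq L'$, a contradiction.
The general case follows by induction on $|G|$: split $G$ into two smaller
bricks, each of which lies in one member.

\smallskip
(b) {\it The family stays pairwise compatible if we add the union or the
intersection of two members.}

Taking complements preserves compatibility, so it suffices to treat unions. For
members $L,L',L''$ we must show that $M=[L\cup L',L'']$ is asymmetric.
Intersecting with a cell, we may assume $X'=\{0,1\}^m$. Give the extra coordinate
the number $0$, and let $I\subseteq\{1,\dots,m\}$. The projections of $L,L',L''$
to $\{0,1\}^I$ are pairwise compatible. So by (a), if a union of some of these
three sets shatters $I$, then one of the sets in that union does.

If $M$ shatters $I$, then one of $L,L',L''$ shatters $I$. That set contains an
$I$-face, and hence so does $M$. If $M$ shatters $I\cup\{0\}$, then $L''$ and one
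of $L,L'$, say $L$, shatter $I$. In this case $[L,L'']\subseteq M$ shatters
$I\cup\{0\}$, so it contains an $(I\cup\{0\})$-face. By Lawrence's theorem, $M$
is asymmetric.

\smallskip
Now for $t\geq1$ put
$$B_t=\bigcup_{|F_1|=t}\ \bigcap_{u\in F_1}A_u,$$
the set of points that lie in at least $t$ slices. By (b) it is asymmetric, and
so it is tight by induction. By (b) and (a), each brick $G\subseteq B_t$ lies in
one of the intersections. This means that $F_1\times G\subseteq A$ for some $F_1$
of size $t$. Therefore
$$|\Sigma(A)|\geq\sum_t|\Sigma(B_t)|=\sum_t|B_t|=|A|.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:converse}]
By Theorem~\ref{T:main} and Proposition~\ref{P:slices}, (1) implies (2) and (3).
Assume that $A$ is not tight. We show that both (2) and (3) fail.

Let $X_i$ be the projection of $A$ to the $i$-th block. For points
$\xi_{ij}\in(\F_q^*)^{n_i}$, $1\leq j\leq|X_i|$, consider the square matrix
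$(\xi_{ij}^{\,u})$ with rows indexed by $j$ and columns by $u\in X_i$. Each minor
is a nonzero Laurent polynomial in the coordinates of the points, because its
terms are distinct monomials. So for all large $q$ we can choose the points so
that no minor vanishes. They are then distinct, and for $F_i\subseteq X_i$ a
nonzero element of $\cL(F_i)$ vanishes at fewer than $|F_i|$ of them.

Evaluation at the points $\xi_\sigma=(\xi_{1\sigma_1},\dots,\xi_{s\sigma_s})$ is
injective on $\cL(X_1\times\dots\times X_s)$, since its matrix is a Kronecker
product of invertible matrices. To each nonzero $f\in\cL(A)$ assign the
lexicographically first $\sigma$ with $f(\xi_\sigma)\neq0$. Exactly $|A|$ values
of $\sigma$ occur. As $|A|>|\Sigma(A)|$, some $f$ has $\sigma\notin\Sigma(A)$.
This $f$ has weight $1$ on the grid with factors
$S_i=\{\xi_{i1},\dots,\xi_{i\sigma_i}\}$. On the other hand, every brick
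$F\subseteq A$ has $|F_i|<\sigma_i$ for some $i$, and then
$d(\cC_{F_i}(S_i))\geq2$. Thus $\beta(A,S)\geq2$, and (2) fails.

Now fix $q$ with $A\subseteq K_q^n$. By Proposition~\ref{P:asym} there is a cell
$Y$ such that $B=A\cap Y$ is nonempty, different from $Y$, and invariant under
the reflection. Choose a brick $F\subseteq B$ and $g\in\cL(F)$ of weight
$\beta(B)$. Since $F\neq Y$, the reflection takes $F$ to a translate
$F+e\subseteq B$ with $e\neq0$. Choose $\xi$ in the torus with $g(\xi)\neq0$.
Then $(x^e-\xi^e)\,g$ is a nonzero element of $\cL(B)$, and it gives a nonzero
word because $B\subseteq K_q^n$. It vanishes at $\xi$ and at all zeroes of $g$.
Hence $d(\cC_B)<\beta(B)$, and (3) fails.
\end{proof}

\begin{Rem}
Tightness depends on the coordinates, and the single equality
$d(\cC_A)=\beta(A)$ does not imply it. The unimodular triangle with vertices
$(0,0)$, $(1,0)$, $(2,1)$ satisfies this equality and has defect~$1$. In applying
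Theorem~\ref{T:main} to $\cC_P$ one is free to use any lattice basis and any
splitting.
\end{Rem}

\subsection{Semidirect products of polytopes}

Let $P\subset\R^m$ and $Q_1,\dots,Q_p$ be lattice polytopes. Let
$\ell=(\ell_1,\dots,\ell_p)$ be affine functions on $\R^m$ that have integer
coefficients and are nonnegative on $P$. The {\it semidirect product} \cite{HPPS}
is the polytope
$$R=\{(u,v_1,\dots,v_p)\mid u\in P,\ v_i\in\ell_i(u)\,Q_i\}.$$
For $t\in\Z^p$ put $P_t=P\cap\ell^{-1}(t)\subset\R^m$.

\begin{Th}\label{T:semi}
Suppose that $R\subseteq K_q^n$ and $\dim Q_i\geq1$ for all $i$. Then
$$d(\cC_R)=\min_{t\in\ell(P\cap\Z^m)}\ d(\cC_{P_t})\prod_{i=1}^p d(\cC_{t_iQ_i}).$$
\end{Th}

For $p=1$ and $\ell=1$ this is the first identity in \eqref{e:SS}. For $p=1$,
$P=[0,k]$ and $\ell(u)=k-u$ it is the second.

\begin{proof}
We use \cite[Proposition 2.2]{SS}: if $\dim Q\geq1$ and $bQ$ lies in a cube
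$K_q^{n'}$, then
\begin{equation}\label{e:decrease}
(q-1)\,d(\cC_{bQ})\leq(q-1-b+a)\,d(\cC_{aQ})\quad\text{for integers }0\leq a\leq b.
\end{equation}
This applies to each dilate of $Q_i$ that occurs in $R$, and it is unaffected by
lattice translations of $Q_i$. Subtracting from $v_i$ a vertex of $Q_i$
multiplied by $\ell_i(u)$ is an affine unimodular transformation. So we may
assume that $0\in Q_i$, keeping \eqref{e:decrease} and $P\subseteq K_q^m$.

The dilates of $Q_i$ are now nested. List the lattice points of the largest one
so that each smaller dilate gives an initial segment. With the blocks
$u,v_1,\dots,v_p$, every nonempty slice of $R\cap\Z^n$ is a product of initial
segments. If it contains a brick of shape $\sigma$, it contains the product of
the initial segments of lengths $\sigma_i$. By Proposition~\ref{P:slices},
$R\cap\Z^n$ is tight.

For a nonempty set $F\subseteq P\cap\Z^m$, let $a_i(F)$ be the minimum of
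$\ell_i$ on $F$. The largest brick with first factor $F$ consists of the lattice
points of $F\times\prod_i a_i(F)Q_i$. So Theorem~\ref{T:main} gives
\begin{equation}\label{e:semi}
d(\cC_R)=\min_F\ d(\cC_F)\prod_{i=1}^p d(\cC_{a_i(F)Q_i}).
\end{equation}
It remains to show that the minimum is attained at a set $F$ on which $\ell$ is
constant. Such a set can then be enlarged to some $P_t\cap\Z^m$.

Choose a minimizing $F$ with the fewest points, and let $g\in\cL(F)$ have weight
$d(\cC_F)$. Every point of $F$ is an exponent of $g$, since otherwise we could
delete it. Suppose that some $\ell_i$ has minimum $a$ and maximum $b>a$ on $F$.
Let $F'$ be the part of $F$ where $\ell_i=b$, and let $g'\neq0$ be the
corresponding part of $g$. If $c$ is the linear part of $\ell_i$ and
$\xi\in(\F_q^*)^m$, then
$$g(\xi_1z^{c_1},\dots,\xi_mz^{c_m})$$
is a power of $z$ times a polynomial of degree at most $b-a$, whose coefficient
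of $z^{b-a}$ is $g'(\xi)$. Counting the pairs $(\xi,z)\in(\F_q^*)^{m+1}$ at which
this expression is nonzero, we get
$$(q-1)\,d(\cC_F)\geq(q-1-b+a)\,d(\cC_{F'}).$$
Together with \eqref{e:decrease} this yields
$d(\cC_{F'})\,d(\cC_{bQ_i})\leq d(\cC_F)\,d(\cC_{aQ_i})$. The other factors in
\eqref{e:semi} do not increase when $F$ is replaced by $F'$. So $F'$ is a smaller
minimizing set, a contradiction.
\end{proof}

The dilated join $k(Q_1*\dots*Q_p)$ is the case where $P$ is the $k$-dilate of
the standard simplex in $\R^{p-1}$ and
$\ell(u)=(u_1,\dots,u_{p-1},k-\sum u_j)$. Each $P_t$ is then a point.

\begin{Cor}\label{C:join}
If $k(Q_1*\dots*Q_p)\subseteq K_q^n$ and $\dim Q_i\geq1$ for all $i$, then
$$d(\cC_{k(Q_1*\dots*Q_p)})=(q-1)^{p-1}\min_{t_1+\dots+t_p=k}\ \prod_{i=1}^p d(\cC_{t_iQ_i}),$$
where the $t_i$ are nonnegative integers.
\end{Cor}

The case $k=1$, $p=2$ was computed in \cite{DHJM}. Next, let the lattice
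polytopes $Q_i\subset\R^{n_i}$ contain the origin. Their {\it direct sum} is the
convex hull of their copies in the coordinate subspaces $\R^{n_i}$ of $\R^n$.

\begin{Cor}\label{C:sum}
For every $q$,
$$d(\cC_{k(Q_1\oplus\dots\oplus Q_s)})=\min_{t_1+\dots+t_s=k}\ \prod_{i=1}^s d(\cC_{t_iQ_i}),$$
where the $t_i$ are nonnegative real numbers.
\end{Cor}

\begin{proof}
Put $\gamma_i(v)=\min\{t\geq0\mid v\in tQ_i\}$. The polytope is defined by
$\sum\gamma_i(v_i)\leq k$. List the lattice points of $kQ_i$ by increasing
$\gamma_i$. For a lattice point $(v_1,\dots,v_s)$ of the polytope, the initial
segments ending at the $v_i$ form a brick in the polytope, and its shape
determines the point. So the set of lattice points is tight. A brick $F$ in it
lies in $\prod t_iQ_i$, where $t_i=\max_{F_i}\gamma_i$ and $\sum t_i\leq k$. All
such products lie in the polytope, and Theorem~\ref{T:main} applies.
\end{proof}

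\begin{Rem}
Corollary~\ref{C:sum} is of the same nested type as the formula in \cite{HLR}.
For the double pyramid $Q\oplus[-1,1]$, with $0\in Q$ and $2k\leq q-2$, it gives
$\min_{0\leq j\leq k}(q-1-2j)\,d(\cC_{(k-j)Q})$. Unlike \cite[Remark 2.6]{SS},
this does not require $Q$ to contain a lattice segment of length $2$.
\end{Rem}

\section{Application}\label{S:app}

From now on every block is a single coordinate, and the product formula becomes
explicit. Let $W(P)$ be the set of all $w\in\Z_{\geq0}^n$ such that $P$ contains
a lattice translate of the box $\prod_i[0,w_i]$.

Call $P$ {\it triangular} if it can be defined by inequalities
$c\cdot x\leq\gamma$ in each of which all nonzero coefficients $c_i$, except
possibly the last, are positive. The polytopes of \cite[Theorem 3.1]{SS} are
triangular, since they are cut out of the nonnegative orthant by inequalities
with nonnegative coefficients.

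Let $P$ be triangular and $u\in P\cap\Z^n$. Let $\lambda_j(u)$ be the least
integer $t$ such that
$$c_1u_1+\dots+c_{j-1}u_{j-1}+c_jt\leq\gamma$$
for every defining inequality with $c_j<0$. There is such an inequality because
$P$ is bounded. Put $\tau(u)=u-\lambda(u)\in\Z_{\geq0}^n$. For order polytopes,
$\tau$ is Stanley's transfer map \cite{St}.

\begin{Th}\label{T:boxes}
Let $P\subset\R^n$ be a lattice polytope with $|W(P)|=|P\cap\Z^n|$. Then for
every $q$
$$d(\cC_P)=\min_{w\in W(P)}\ \prod_{i=1}^n\max(1,\,q-1-w_i).$$
Every triangular lattice polytope satisfies the hypothesis, and in that case
$\tau$ is a bijection from $P\cap\Z^n$ onto $W(P)$.
\end{Th}

\begin{proof}
The convex hull of a brick is a box, so $\Sigma(P\cap\Z^n)=W(P)+(1,\dots,1)$, and
the minimum that defines $\beta$ is attained on a box. A segment of length $w_i$
gives a Reed--Solomon code of minimum distance $\max(1,q-1-w_i)$. The formula now
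follows from Theorem~\ref{T:main}.

Let $P$ be triangular, and let $\lambda(u)\leq x\leq u$ coordinatewise. For a
defining inequality with no negative coefficient, $c\cdot x\leq c\cdot u\leq\gamma$.
For one with $c_j<0$,
$$c\cdot x\leq c_1u_1+\dots+c_{j-1}u_{j-1}+c_j\lambda_j(u)\leq\gamma.$$
So the box with corners $\lambda(u)$ and $u$ lies in $P$, and $\tau(u)\in W(P)$.
The map $\tau$ is injective because $\lambda_j(u)$ depends only on
$u_1,\dots,u_{j-1}$. Since the defect is nonnegative, $\tau$ is also surjective.
\end{proof}

In two classical families the minimum can be evaluated. The {\it order polytope}
$\cO(\Pi)$ of a poset $\Pi$ on $n$ elements consists of all $x\in[0,1]^n$ with
$x_i\leq x_j$ whenever $i\prec j$. For integers $\mu_1\geq\dots\geq\mu_m$, the
{\it Gelfand--Tsetlin polytope} $GT(\mu)$ consists of the arrays
$(x_{jl})_{1\leq j<l\leq m}$ with
$$x_{j,l-1}\geq x_{jl}\geq x_{j+1,l},\quad\text{where }x_{jj}=\mu_j.$$
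Both polytopes are triangular once the coordinates are listed along a linear
extension of the order.

\begin{Cor}\label{C:GT}
{\rm(1)} If the largest antichain of $\Pi$ has $\alpha$ elements and $k\leq q-2$,
then
$$d(\cC_{k\cO(\Pi)})=(q-1)^{n-\alpha}(q-1-k)^\alpha.$$
{\rm(2)} If $\mu_1-\mu_m\leq q-2$, then
$$d(\cC_{GT(\mu)})=(q-1)^{\binom m2-\lfloor m/2\rfloor}
\prod_{j=1}^{\lfloor m/2\rfloor}(q-1-\mu_j+\mu_{m+1-j}).$$
\end{Cor}

\begin{proof}
The function $-\log(q-1-t)$ is convex and increasing on $[0,q-2]$. By the weak
majorization inequality \cite{MOA}, a vector $w^*\in W(P)$ attains the minimum in
Theorem~\ref{T:boxes} provided that, for all $w\in W(P)$ and all $h$, the sum of
any $h$ entries of $w$ is at most the sum of the $h$ largest entries of $w^*$.

Take a lattice box in the polytope, with side lengths $w$. For
$\theta\in\frac12+\Z$, let $E_\theta$ be the set of coordinates whose range in
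the box contains $\theta$. Then $w$ is the sum of the indicator vectors of the
sets $E_\theta$. Each $E_\theta$ is an antichain, since its coordinates take the
values $\theta\pm\frac12$ independently of each other.

(1) Only $k$ of the sets $E_\theta$ can be nonempty. So any $h$ entries of $w$
sum to at most $k\min(h,\alpha)$. To get a box $w^*$ that attains these bounds,
let the coordinates in a largest antichain range over $[0,k]$. Set those above
some element of the antichain equal to $k$, and the rest equal to $0$.

(2) We have $\mu_j\geq x_{jl}\geq\mu_l$. If $\mu_p>\theta>\mu_{p+1}$, every
$(j,l)\in E_\theta$ therefore has $j\leq p<l$. No two of these pairs share $j$ or
share $l$, so $|E_\theta|\leq\min(p,m-p)$. Hence any $h$ entries of $w$ sum to at
most
$$\sum_{p=1}^{m-1}(\mu_p-\mu_{p+1})\min(h,p,m-p)
=\sum_{j\leq\min(h,\,m/2)}(\mu_j-\mu_{m+1-j}).$$
These bounds are attained by the box with $x_{jl}=\mu_j$ for $j+l<m+1$, with
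$x_{jl}=\mu_l$ for $j+l>m+1$, and with $x_{jl}\in[\mu_l,\mu_j]$ for $j+l=m+1$.
\end{proof}

\begin{Rem}
Special cases of (1) were computed by Can and Hibi \cite{CH}. One can also deduce
(1) from \eqref{e:SS}, since by Dilworth's theorem $\cO(\Pi)$ lies in a product
of $\alpha$ unimodular simplices.
\end{Rem}

\section{A note on higher weights}\label{S:higher}

For a triangular polytope the set $W(P)$ determines all the generalized Hamming
weights. For $U\subseteq K_q^n\cap\Z^n$, let $\nabla U$ be the set of lattice
points of $K_q^n$ that are coordinatewise greater than or equal to some point
of~$U$.

\begin{Th}\label{T:higher}
Let $P\subseteq K_q^n$ be a triangular lattice polytope. For
$1\leq r\leq\dim\cC_P$,
$$d_r(\cC_P)=\min\{\,|\nabla U|\ \mid\ U\subseteq W(P),\ |U|=r\,\}.$$
\end{Th}

For monomial sets closed under division this is the known sharpness of the
footprint bound (see \cite{BD,CLS}). The set $\Gamma(Z)$ in the proof is the one
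constructed by Cerlienco and Mureddu \cite{CeM}.

\begin{proof}
Write $\F_q^*=\{a_0,\dots,a_{q-2}\}$. For $u\in P\cap\Z^n$ the polynomial
$$f_u=x^{\lambda(u)}\prod_{i=1}^n\ \prod_{0\leq j<\tau_i(u)}(x_i-a_j)$$
lies in $\cL(P)$, and its lexicographically largest exponent is $u$. It is
nonzero at $(a_{w_1},\dots,a_{w_n})$ exactly when $w\geq\tau(u)$. So the $f_u$
with $\tau(u)\in U$ span a subcode of dimension $|U|$ whose support has
$|\nabla U|$ points. This gives the upper bound.

For the lower bound we attach to each $Z\subseteq(\F_q^*)^n$ a set
$\Gamma(Z)\subseteq K_q^n\cap\Z^n$. If $n=0$, let $\Gamma(Z)$ be empty or a point
according as $Z$ is. If $n\geq1$, let $Z_t$ be the set of
$\eta\in(\F_q^*)^{n-1}$ such that $(\xi,\eta)\in Z$ for more than $t$ values of
$\xi$, and put
$$\Gamma(Z)=\bigcup_{t\geq0}\{t\}\times\Gamma(Z_t).$$
By induction, $|\Gamma(Z)|=|Z|$, the map $\Gamma$ preserves inclusions, and
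$\Gamma(Z)$ is downward closed in $\Z_{\geq0}^n$.

Let $f\neq0$ be a Laurent polynomial that vanishes on $Z$, with lexicographically
largest exponent $u$. Let $\omega_j$ be the maximum of $u_j-v_j$ over the
exponents $v$ of $f$ that agree with $u$ in the first $j-1$ coordinates. We claim
that $\omega\notin\Gamma(Z)$. For $n=0$ this holds because $Z$ is empty. For
$n\geq1$ and $\eta\in Z_{\omega_1}$, the Laurent polynomial $f(\cdot,\eta)$ has
more than $\omega_1$ roots in $\F_q^*$, so it is zero. Thus the coefficient of
$x_1^{u_1}$ in $f$ vanishes on $Z_{\omega_1}$, and the claim follows by
induction.

If $f\in\cL(P)$, the exponents $v$ used to define $\omega_j$ satisfy
$v_j\geq\lambda_j(v)=\lambda_j(u)$. Hence $\omega\leq\tau(u)$, and
$\nabla\{\tau(u)\}$ is disjoint from $\Gamma(Z)$.

Finally, take an $r$-dimensional subspace of $\cL(P)$, and let $Z$ be its set of
common zeroes in the torus. Its nonzero elements have $r$ distinct largest
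exponents. Their image $U$ under $\tau$ is an $r$-element subset of $W(P)$ with
$\nabla U\cap\Gamma(Z)=\varnothing$. So the support of the subcode has
$(q-1)^n-|Z|\geq|\nabla U|$ points.
\end{proof}

The transfer map takes the lattice points of a dilated order polytope onto those
of the dilated chain polytope \cite{St}. For the latter, $\tau$ is the identity.
So the two codes have the same weight hierarchy when $k\leq q-2$. By \cite{ABS}
the same holds, for $\mu_1-\mu_m\leq q-2$, for $GT(\mu)$ and the corresponding
Feigin--Fourier--Littelmann--Vinberg polytope.

We do not know whether Theorem~\ref{T:higher} holds for every lattice polytope
$P\subseteq K_q^n$ with $|W(P)|=|P\cap\Z^n|$. Theorem~\ref{T:boxes} settles the
case $r=1$.

\section{Examples}\label{S:ex}

The first example gives tight polytopes whose slices need not be nested.

\begin{Ex}\label{ex:arr}
Take $n\geq k$ affine hyperplanes in general position in $\R^k$. Encode each
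region by the vector in $\{0,1\}^n$ that records its side of each hyperplane, and
let $P$ be the convex hull of these $\sum_{i\leq k}\binom ni$ vectors. For
$|I|\leq k$, the regions around a general common point of the hyperplanes in $I$
form an $I$-face. Since the defect is nonnegative, these faces account for all of
$W(P)$, and the defect is zero. For $q\geq3$, Theorem~\ref{T:boxes} gives
$$d(\cC_P)=(q-1)^{n-k}(q-2)^k.$$
For the five lines of a pentagram, each line has crossing points on both of its
sides. So in every coordinate direction both slices contain a square. Neither
slice contains the other, as $P$ contains no three-dimensional lattice box.
\end{Ex}

The remaining examples show that the theorems cannot be extended in three natural
ways.

\begin{Ex}
Let $P$ be the segment from $(0,0)$ to $(k,k)$, where $1\leq k\leq q-2$. Then
$\eps=k$ and $\beta=(q-1)^2$. The multiples of $xy-1$ in $\cL(P)$ form a
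$k$-dimensional subcode with support of size $(q-1)(q-2)$. Hence $d_{\eps+1}$ in
Theorem~\ref{T:main} cannot be replaced by $d_\eps$, for any positive value of
the defect.
\end{Ex}

\begin{Ex}
Let $q\geq4$, and let $P$ be the hexagon $0\leq x,y\leq2$, $|x-y|\leq1$. It has
$7$ lattice points, while $|W(P)|=6$ and $\beta=(q-1)(q-3)$. The polynomial
$(x-1)(y-1)(xy-1)$ lies in $\cL(P)$ and has the smaller weight $(q-2)(q-3)$. So
in the definition of a triangular polytope it is not enough to ask for at most
one negative coefficient in each inequality. Theorem~\ref{T:main} still gives
$d_2(\cC_P)\geq(q-1)(q-3)$.
\end{Ex}

\begin{Ex}
Let $q\geq5$ be odd, and let $P$ have vertices $(0,0,0)$, $(1,0,0)$, $(0,0,1)$,
$(1,2,1)$. Like the join of two unit segments, it has two horizontal lattice
slices, each a primitive segment. By Corollary~\ref{C:join} the join has minimum
distance $(q-1)^2(q-2)$. The polynomials $1-x$ and $1-xy^2$ have $q-1$ zeroes
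each in $(\F_q^*)^2$, two of them common. So $(1-x)+z(1-xy^2)\in\cL(P)$ has
$$2(q-1)+\big((q-1)^2-2(q-1)+2\big)=(q-1)^2+2$$
zeroes, and $d(\cC_P)<(q-1)^2(q-2)$. Thus no formula in terms of the minimum
distances of the slices alone extends Theorem~\ref{T:semi} to all Cayley sums.
\end{Ex}

\end{document}
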